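# A Short Proof of the Degree Formulas for Secure Communication in Poisson Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinto, Barros, and Win showed that collusion among Poisson-distributed eavesdroppers multiplies the average number of secure links of a node by $\operatorname{sinc}(1/b)$, where $b>1$ is the amplitude loss exponent. Their proof identifies the intercepted power as a stable random variable and then applies its Mellin transform. This paper derives the formula from the fact that the eavesdroppers' shares of the intercepted power add up to one. The argument consists of one use of the Mecke formula and one change of variable, and it never determines the distribution of that power. The degree distributions without collusion are also proved, including the invariance of the out-degree under fading, for which no density is assumed.

## I. Introduction

A wireless link can carry secret information at a positive rate when the intended receiver has a better channel than the adversary [1], [2]. In a large network, which links meet this condition depends on where the nodes lie. Haenggi [3] introduced a geometric graph of such links. Pinto, Barros, and Win [4] defined its information-theoretic counterpart, the *intrinsically secure communications graph* ($i\mathcal S$-graph), and determined its node degrees for Poisson networks.

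No single result is designated as the main one in [4]. We take as the main theorem its final degree formula [4, Thm. 6.3], which is the one with the most demanding proof. It states that, for colluding eavesdroppers and channel gain $r^{-2b}$,

$$
\mathbb E\{N_{\rm in}\}=\mathbb E\{N_{\rm out}\}=\frac{\lambda_\ell}{\lambda_{\rm e}}\operatorname{sinc}\!\left(\frac1b\right),\qquad \operatorname{sinc}(x)\triangleq\frac{\sin \pi x}{\pi x}.
\tag{1}
$$

We know of three earlier routes to (1), and each passes through a transform of the total intercepted power $T$. In [4], $T$ is identified as a stable variable, and a negative moment is read from Zolotarev's Mellin transform [5]. A shorter, standard route computes the Laplace transform of $T$, integrates it against $s^{1/b-1}$, and applies the reflection formula for the gamma function. The third comes from cellular networks, where an equivalent formula gives the probability that the strongest signal exceeds the interference. That formula is obtained for Rayleigh fading in [6]. It is extended to arbitrary fading in [7] by proving fading invariance and then inserting artificial Rayleigh fading.

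The closest precedent for our method is size-biased sampling of a Poisson process, developed by Perman, Pitman, and Yor [8] and presented in [9, Sec. 3]. It was brought to wireless networks by Keeler and Błaszczyszyn [10], and the shares used below are the *signal fractions* of [11]. Our key identity (6) says that a size-biased pick has total probability one, so the identity itself is not new. What we have not seen elsewhere is the observation that this normalization alone proves (1), with no prior knowledge of the law of $T$.

The contributions are the following.

- *Average degree under collusion:* We prove (1) for every $b>1$, without stable laws, transforms, auxiliary fading, or gamma functions.
- *Degree distributions without collusion:* We also prove [4, Thms. 3.1–3.3]. For the fading-invariance theorem, one application of the probability integral transform replaces the mapping, homogenization, and merging of point processes.
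- *Higher moments under collusion:* The identity behind (1) also yields the whole out-degree distribution, with or without fading.

The remaining results of [4], such as those on secrecy enhancement and rate distributions, are not revisited.

Section II sets up the model. Section III treats eavesdroppers acting separately. Section IV proves (1) and does not depend on Section III. Section V concludes.

## II. System Model

### A. Wireless Propagation Characteristics

Legitimate nodes and eavesdroppers form independent homogeneous Poisson processes $\Pi_\ell$ and $\Pi_{\rm e}$ in $\mathbb R^2$, with positive densities $\lambda_\ell$ and $\lambda_{\rm e}$. We write $\rho\triangleq\lambda_\ell/\lambda_{\rm e}$. The typical node is an additional legitimate node at the origin, with in-degree $N_{\rm in}$ and out-degree $N_{\rm out}$.

The power gain between $x$ and $y$ is

$$G(x,y)=g(|x-y|,Z_{x,y}).$$

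The propagation variables $Z_{x,y}=Z_{y,x}$ are independent copies of a random variable $Z$, one for each pair, and are independent of the positions. The function $g$ is measurable. For each $z$, it is continuous and strictly decreasing in $r>0$, and tends to zero as $r\to\infty$. *Path loss only* means $Z=1$, in which case we write $g(r)$.

### B. $i\mathcal S$-Graph

The gain available to the adversary when $x$ transmits is

$$
T_x\triangleq
\begin{cases}
\max_{e\in\Pi_{\rm e}}G(x,e), & \text{without collusion},\\[2pt]
\sum_{e\in\Pi_{\rm e}}G(x,e), & \text{with collusion}.
\end{cases}
$$

Appendix A recalls why collusion leads to the sum. We abbreviate $T\triangleq T_0$.

As in the theorems of [4] considered here, the secrecy rate threshold is zero and all receivers have the same noise power $\sigma^2$. With transmit power $P$, the maximum secrecy rate from $x$ to $y$ is [2]

$$
\left[\log_2\!\left(1+\frac{P\,G(x,y)}{\sigma^2}\right)-\log_2\!\left(1+\frac{P\,T_x}{\sigma^2}\right)\right]^+ .
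$$

**Definition 2.1.** The *Poisson $i\mathcal S$-graph* has an edge from the legitimate node $x$ to the legitimate node $y$ when this rate is positive, that is, when $G(x,y)>T_x$.

**Property 2.1.** With or without collusion, $\mathbb E\{N_{\rm in}\}=\mathbb E\{N_{\rm out}\}$.

*Proof.* Condition on the legitimate nodes and the gains between them. Since $\Pi_{\rm e}$ is stationary and independent of these data, each $T_x$ has the law of $T$. Since $G(0,x)=G(x,0)$, the edges $0\to x$ and $x\to0$ have the same conditional probability. Sum over $x\in\Pi_\ell$ and take expectations. ∎

### C. Poisson Process Tools

Two general facts about Poisson processes are used.

*Marking theorem* [12, Sec. 5.2]. Attaching independent marks with law $\mathbb P_Z$ to a planar Poisson process of density $\lambda$ gives a Poisson process of intensity $\lambda\mu$, where $\mu(dx,dz)\triangleq dx\,\mathbb P_Z(dz)$.

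*Mecke formula* [13, Thm. 4.1]. If $\Pi$ is a Poisson process with $\sigma$-finite intensity $\Lambda$ and $f\ge0$ is measurable, then

$$
\mathbb E\Big\{\sum_{x\in\Pi}f(x,\Pi)\Big\}=\int\mathbb E\{f(x,\Pi\cup\{x\})\}\,\Lambda(dx).
\tag{2}
$$

This is the integrated form of Slivnyak's theorem, which also underlies the notion of a typical node.

Define $M(t)\triangleq\mu\{(x,z):g(|x|,z)>t\}$. The number of legitimate nodes whose gain from the origin exceeds $t$ is Poisson with mean $\lambda_\ell M(t)$, and these gains are independent of $T$. Hence

$$
\text{given } T,\quad N_{\rm out}\ \text{is Poisson with mean}\ \lambda_\ell M(T).
\tag{3}
$$

For path loss only, $M(T)$ is the area of the disk that the origin can reach securely.

## III. Local Connectivity Without Collusion

The definition of the graph in [4] presupposes that a strongest eavesdropper exists almost surely, and we assume the same. It suffices that $M(t)<\infty$ for all $t>0$. This always holds for path loss only, and it holds for $g(r,z)=zr^{-2b}$ when $\mathbb E\{Z^{1/b}\}<\infty$.

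### A. Out-Degree Characterization

**Theorem 3.1** ([4, Thms. 3.2 and 3.3]). *For any gain function and any law of $Z$ as above,*

$$
\mathbb P\{N_{\rm out}=n\}=\left(\frac{\lambda_\ell}{\lambda_\ell+\lambda_{\rm e}}\right)^{n}\frac{\lambda_{\rm e}}{\lambda_\ell+\lambda_{\rm e}},\qquad n\ge0 .
\tag{4}
$$

*In particular, $\mathbb E\{N_{\rm in}\}=\mathbb E\{N_{\rm out}\}=\lambda_\ell/\lambda_{\rm e}$.*

*Proof.* The event $\{T\le t\}$ means that no eavesdropper has gain above $t$, so

$$F(t)\triangleq\mathbb P\{T\le t\}=e^{-\lambda_{\rm e}M(t)}.$$

For fixed $t$ and $z$, the set $\{x:g(|x|,z)=t\}$ is empty or a circle. Thus, almost surely, no eavesdropper has gain exactly $t$. Since $T$ is the gain of some eavesdropper, $F$ is continuous, and so $U\triangleq F(T)$ is uniform on $(0,1)$. By (3), for $0\le s<1$,

$$
\mathbb E\{s^{N_{\rm out}}\}=\mathbb E\{e^{-\lambda_\ell M(T)(1-s)}\}=\mathbb E\{U^{\rho(1-s)}\}=\frac1{1+\rho(1-s)} .
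$$

This is the generating function of (4), whose mean is $\rho$. Property 2.1 gives the average in-degree. ∎

For path loss only, (4) is due to Haenggi [3], who also derives it by conditioning on the nearest eavesdropper. The proof above is the version of that calculation in which the propagation model cancels, because $F(T)$ is uniform whatever $F$ may be.

### B. In-Degree Characterization

The next proof is already short in [4]. We include the same argument for completeness.

**Theorem 3.2** ([4, Thm. 3.1]). *Assume path loss only, and let $\widetilde A$ be the area of the typical Voronoi cell of a unit-density Poisson process. Then*

$$
\mathbb E\{e^{sN_{\rm in}}\}=\mathbb E\{e^{\rho\widetilde A(e^s-1)}\},\qquad
\mathbb E\{N_{\rm in}^n\}=\sum_{k=1}^nS(n,k)\,\rho^k\,\mathbb E\{\widetilde A^k\},\quad n\geq1,
$$

*where $S(n,k)$ denotes a Stirling number of the second kind.*

*Proof.* A node $x$ has an edge to the origin exactly when it lies in the Voronoi cell of $0$ in $\Pi_{\rm e}\cup\{0\}$. By scaling, this cell has area $\widetilde A/\lambda_{\rm e}$. Given $\Pi_{\rm e}$, the in-degree is therefore Poisson with mean $m=\rho\widetilde A$. Its conditional moment generating function is $e^{m(e^s-1)}$, and its conditional $n$-th moment is $\sum_kS(n,k)m^k$. Average over $\Pi_{\rm e}$. ∎

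## IV. The Case of Colluding Eavesdroppers

### A. Average Node Degree

Besides (2), the proof uses only Euler's integral

$$
\int_0^\infty\frac{du}{1+u^b}=\frac{\pi/b}{\sin(\pi/b)}=\frac1{\operatorname{sinc}(1/b)},\qquad b>1,
\tag{5}
$$

which is verified in Appendix B.

**Theorem 4.1** ([4, Thm. 6.3]). *If the eavesdroppers collude and $g(r)=r^{-2b}$ with $b>1$, then*

$$
\mathbb E\{N_{\rm in}\}=\mathbb E\{N_{\rm out}\}=\frac{\lambda_\ell}{\lambda_{\rm e}}\operatorname{sinc}\!\left(\frac1b\right).
$$

*Proof.* The sum $T=\sum_{e\in\Pi_{\rm e}}|e|^{-2b}$ is almost surely positive and finite. Indeed, finitely many terms come from the unit disk, and the rest have finite total mean because $b>1$. The origin reaches exactly the legitimate nodes within distance $\nu\triangleq T^{-1/(2b)}$, so

$$\mathbb E\{N_{\rm out}\}=\lambda_\ell\,\mathbb E\{\pi\nu^2\}.$$

The shares $|e|^{-2b}/T$ add up to one. Adding an eavesdropper at $x$ raises the total to $T+|x|^{-2b}$. Therefore (2) gives

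$$
\begin{aligned}
1=\mathbb E\Big\{\sum_{e\in\Pi_{\rm e}}\frac{|e|^{-2b}}{T}\Big\}
&=\lambda_{\rm e}\,\mathbb E\Big\{\int_{\mathbb R^2}\frac{|x|^{-2b}}{T+|x|^{-2b}}\,dx\Big\}\\
&=\lambda_{\rm e}\,\mathbb E\{\pi\nu^2\}\int_0^\infty\frac{du}{1+u^b},
\end{aligned}
\tag{6}
$$

where the last step is the substitution $u=|x|^2/\nu^2$. All integrands are nonnegative, so Tonelli's theorem justifies the order of integration.

By (5) and (6), $\mathbb E\{\pi\nu^2\}=\operatorname{sinc}(1/b)/\lambda_{\rm e}$. This gives the average out-degree, and Property 2.1 gives the average in-degree. ∎

### B. Comparison With the Non-Colluding Case

Equation (6) also explains the factor $\operatorname{sinc}(1/b)$. In both models, one unit of credit for the interception can be divided among the eavesdroppers.

Without collusion, the nearest eavesdropper takes all of it. A newcomer at $x$ then receives $\mathbf 1\{|x|<\nu\}$, where $\nu$ is the secure radius, and this function has integral $\pi\nu^2$. With collusion, the newcomer receives $1/(1+(|x|/\nu)^{2b})$, which has integral $\pi\nu^2/\operatorname{sinc}(1/b)$.

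In each model, (2) forces the expected integral to equal $1/\lambda_{\rm e}$. The loss due to collusion is therefore the ratio between the integral of a sharp cutoff and that of a smooth one. For $b=2,3,4$, this ratio is approximately $0.637$, $0.827$, and $0.900$.

### C. Fading and Higher Moments

The following extension is not needed for Theorem 4.1. It is obtained by multiplying the shares by a power of $T$.

**Corollary 4.1.** *Suppose that the eavesdroppers collude, $g(r,z)=zr^{-2b}$, $\alpha\triangleq1/b<1$, $Z>0$, and $\mathbb E\{Z^\alpha\}<\infty$. Then (1) still holds. Moreover, for $n\ge1$,*

$$
\mathbb E\{N_{\rm out}(N_{\rm out}-1)\cdots(N_{\rm out}-n+1)\}=\frac{n!\,\rho^n}{\Gamma(1-\alpha)^n\,\Gamma(1+n\alpha)} .
\tag{7}
$$

*These moments determine the law of $N_{\rm out}$, which is thus independent of the law of $Z$.*

*Proof.* Here $M(t)=\kappa t^{-\alpha}$ with $\kappa=\pi\mathbb E\{Z^\alpha\}$, so the image of $\mu$ under the gain is $\kappa\alpha v^{-1-\alpha}dv$. Finitely many eavesdroppers have gain above one, and the other gains have finite total mean. Hence $0<T<\infty$ almost surely.

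Put $A\triangleq\lambda_{\rm e}\kappa T^{-\alpha}$ and $m_n\triangleq\mathbb E\{A^n\}$. By (3), the left side of (7) is $\rho^nm_n$. Apply (2), for the marked eavesdropper process, to the identity $A^n=\sum_e (G(0,e)/T)A^n$. The substitution $v=Tw$ gives, for $n\ge0$,

$$
\begin{aligned}
m_n&=(\lambda_{\rm e}\kappa)^{n+1}\,\mathbb E\Big\{\int_0^\infty\frac{\alpha v^{-\alpha}\,dv}{(T+v)^{1+n\alpha}}\Big\}
=m_{n+1}\int_0^\infty\frac{\alpha w^{-\alpha}\,dw}{(1+w)^{1+n\alpha}}\\
&=m_{n+1}\,\frac{\Gamma(1-\alpha)\,\Gamma(1+(n+1)\alpha)}{(n+1)\,\Gamma(1+n\alpha)},
\end{aligned}
$$

where the last step is the beta integral. Induction from $m_0=1$ proves (7).

For $n=0$, the substitution $u=w^{-\alpha}$ turns the $w$-integral into (5). So $m_1=\operatorname{sinc}\alpha$, and (1) follows from Property 2.1.

Finally, $\sum_n m_nc^n/n!$ converges for every $c$. The moments therefore determine the law of $A$, and by (3) that of $N_{\rm out}$. ∎

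Up to scale, the $m_n$ are the classical moments of the Mittag-Leffler distribution. The same gamma factors appear in [7, Thm. 1].

## V. Conclusions

The average degree under collusion follows from a normalization. The expected sum of the eavesdroppers' power shares equals one, and the Mecke formula expresses the same sum as a constant times the average secure area. The constant is Euler's integral, so the distribution of the intercepted power is never needed. Without collusion, the geometric out-degree and its invariance under fading follow from the uniformity of $F(T)$.

## Appendix A: The Gain of Colluding Eavesdroppers

This is the standard maximal-ratio combining argument, also used in [4]. For an input $X$, the eavesdroppers observe $Y_i=h_iX+W_i$. The $W_i$ are independent circular Gaussian variables of variance $\sigma^2$, and $\|h\|^2=\sum_i|h_i|^2=T_x\in(0,\infty)$. Define the almost surely convergent series

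$$
V\triangleq\sum_i\frac{\bar h_iW_i}{\|h\|},\qquad \widetilde Y\triangleq\sum_i\frac{\bar h_iY_i}{\|h\|}=\|h\|X+V .
$$

The noise $V$ has variance $\sigma^2$. The residuals

$$Y_i-\frac{h_i\widetilde Y}{\|h\|}=W_i-\frac{h_iV}{\|h\|}$$

are jointly circular Gaussian with $V$ and uncorrelated with it, so they are independent of $(X,V)$. The coalition's observation thus consists of $\widetilde Y$ and independent noise. It is equivalent to that of a single eavesdropper with power gain $T_x$.

## Appendix B: Derivation of (5)

Let $J$ denote the integral and put $\omega\triangleq e^{i\pi/b}$. Integrate $1/(1+w^b)$ around the sector $0\le\arg w\le2\pi/b$, truncated by a small arc and a large arc. Because $b>1$, the sector carries a branch of $w^b$, and both arcs contribute zero in the limit. The only pole is $\omega$, with residue $-\omega/b$. Hence $(1-\omega^2)J=-2\pi i\omega/b$, which gives $J=(\pi/b)/\sin(\pi/b)$.
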